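\documentclass[10pt]{article}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\Wd{W_{\rm d}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Div}{div}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\title{Self-escorted Jarzynski--Crooks paths for sampling metastable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Metropolis--Hastings algorithms which propose a jump in a set of collective variables, drive the remaining $n$ coordinates along a nonequilibrium path, and accept or reject according to the work. These algorithms are known to be reversible. We introduce a larger family of paths, in which auxiliary variables adjust the coefficients of an escorting flow while the path is generated, without any training. The chain remains exactly reversible, and we prove that its spectral gap is at least an explicit fraction of the gap of the ideal chain which knows the free energy. The bound compares the path with the best escort in the span of the chosen vector fields. On an anharmonic benchmark model, $n^{1/2+\delta}$ force evaluations per jump suffice for any $\delta>0$. We prove that the overdamped, underdamped and Hamiltonian paths used so far need order $n$ evaluations on this model, however they are tuned.
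\end{abstract}

\section{Introduction}

Local Markov chains converge slowly when the target measure has modes separated by regions of low probability. In many systems the modes can be told apart by a few collective variables (CVs). Jumps between modes are then easy to propose in CV space. The difficulty is to bring the other coordinates along and to correct the proposal, since the free energy is unknown.

One class of methods does this by steering the system to the proposed CV value and using the work in the acceptance ratio \cite{athenes,neal05,nilmeier,chenroux}. Sch\"onle, Gabri\'e, Leli\`evre and Stoltz \cite{SGLS} unified these methods through the Jarzynski--Crooks equality \cite{jarz,crooks} and proved their reversibility for overdamped paths. They left open the ergodicity of the chain and the optimization of the paths. The sequel \cite{SCGLS} extends reversibility to nonlinear CVs and underdamped dynamics, and finds numerically that Hamiltonian steering performs best. Neither work gives a convergence rate.

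The cost of such paths has been studied in the related setting of free energy computation. It is governed by a squared thermodynamic length \cite{sivak}, and the number of steps grows linearly with the dimension for product measures \cite{neal01,beskos}; see \cite{GTC} for nonasymptotic bounds with Langevin dynamics and \cite{dense} for recent asymptotic results. A second class of methods lowers this cost by adding an escorting vector field which transports the equilibrium measure \cite{VJ}. This field must be known in advance, or learned \cite{nets,chmc}. That is a burden for a CV sampler, which follows a new path at each iteration.

Here we let the path find its own escort. The user supplies a dictionary of vector fields, and the coefficient of each field is made a dynamical variable. The equations are of the type used for thermostats by Hoover \cite{hoover} and by Bulgac and Kusnezov \cite{BK}. Work identities for thermostatted dynamics \cite{cuendet} and Metropolis corrections of compressible flows \cite{nilmeier,fang} are known, and a compressible flow requiring equilibrium averages was proposed for annealing in \cite{betancourt}. What appears to be new is that the auxiliary variables track the best escort in the dictionary, and that this changes the scaling of the cost.

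Our contributions are the following. We bound the spectral gap of the sampler from both sides, and give an estimate of the acceptance which needs only a spectral gap for the equilibration kernels (Section~\ref{sec:framework}). These results cover the symmetric algorithm of \cite{SGLS}, up to a small change on rejection. We then introduce self-escorted paths (Section~\ref{sec:cont}). Our main result, Theorem~\ref{th:main}, bounds the number of force evaluations for their time discretization. Theorem~\ref{th:barrier} is a lower bound for the algorithms of \cite{SGLS,SCGLS}. Together they give the separation between $n^{1/2+\delta}$ and $n$ (Section~\ref{sec:examples}). Proofs are in the appendix.

\section{General framework}\label{sec:framework}

We fix the notation in Section~\ref{sec:target}, describe the algorithm in Section~\ref{sec:proto}, and reduce its convergence rate to a deterministic estimate in Section~\ref{sec:rates}.

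\subsection{Target measure}\label{sec:target}

As in \cite{SGLS}, the CV is a subset of the coordinates. A state is $(z,x)\in\R^\ell\times\R^n$ and the target probability measure is $\nu=\e^{-V(z,x)}\,\d z\,\d x$, the temperature and the normalization being absorbed in $V$. The free energy and the conditional densities are
\[
F(z)=-\log\int\e^{-V(z,x)}\,\d x,\qquad \nu_z=\e^{-\bar V(z,\cdot)},\qquad \bar V=V-F.
\]
We assume that $V$ and $F$ are smooth. We are given a proposal density $Q(z,\tilde z)$ on CV space, and equilibration kernels $P_z$, reversible with respect to $\nu_z$, such that for some $\lambda<1$ and all $z,f$,
\begin{equation}\label{eq:lambda}
\|P_zf-\nu_z(f)\|_{L^2(\nu_z)}\le\lambda\|f\|_{L^2(\nu_z)}.
\end{equation}
We set $\kappa=(1+\lambda)/(1-\lambda)$. The \emph{ideal chain} $\bar M$ is the Metropolis--Hastings chain on $\R^\ell$ with proposal $Q$ and target $\e^{-F}$. It accepts with probability $1\wedge r$, where
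\[
r=\frac{\e^{-F(\tilde z)}Q(\tilde z,z)}{\e^{-F(z)}Q(z,\tilde z)}.
\]

\subsection{A prototype algorithm}\label{sec:proto}

Let $y\in\R^k$, $k\ge0$, be an auxiliary variable with standard Gaussian density $\gamma$. Put $\mu_z=\nu_z\otimes\gamma$ and $\iota(x,y)=(x,-y)$. A \emph{leg} from $z$ to $z'$ is a diffeomorphism $\Phi_{z,z'}$ of $\R^n\times\R^k$, and we require
\begin{equation}\label{eq:rev}
\Phi_{z',z}\circ\iota\circ\Phi_{z,z'}=\iota.
\end{equation}
If $(x',y')=\Phi_{z,z'}(x,y)$, the work of the leg is
\begin{equation}\label{eq:work}
V(z',x')+\tfrac12|y'|^2-V(z,x)-\tfrac12|y|^2-\log|\det\nabla\Phi_{z,z'}(x,y)|.
\end{equation}
One iteration from the state $(z,x)$ reads as follows.
\begin{itemize}
\item (Step 0) Update $x$ with $P_z$.
\item (Step 1) Draw $\tilde z$ from $Q(z,\cdot)$ and set $\bar z_j=z+\frac jJ(\tilde z-z)$ for $0\le j\le J$.
\item (Step 2) Starting from $x$, for $j=1,\dots,J$: draw $y$ from $\gamma$, apply $\Phi_{\bar z_{j-1},\bar z_j}$, discard $y$ and, if $j<J$, apply $P_{\bar z_j}$. Let $\tilde x$ be the end point and $W$ the sum of the works of the legs.
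\item (Step 3) Move to $(\tilde z,\tilde x)$ with probability $1\wedge\big(\e^{-W}Q(\tilde z,z)/Q(z,\tilde z)\big)$. Otherwise stay at $(z,x)$.
\item (Step 4) Apply the equilibration kernel at the current CV value.
\end{itemize}
The number $J$ and the parameters of the legs may be symmetric functions of $(z,\tilde z)$. We write $M$ for the kernel of Steps 1--3, $E$ for that of Step 0, and $\mathcal P=EME$ for the whole iteration. The dissipated work is $\Wd=W-F(\tilde z)+F(z)$.

For $k=0$ and $\Phi=\mathrm{Id}$, this is the symmetric algorithm of \cite{SGLS} with reversible kernels. The only change is that the two outer equilibration steps are also performed when the jump is rejected. The argument of \cite{nilmeier,SGLS} gives the following.

\begin{prop}\label{prop:rev}
The kernels $M$ and $\mathcal P$ are reversible with respect to $\nu$. If Step 2 starts from $x\sim\nu_z$, then $\E[\e^{-\Wd}]=1$.
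\end{prop}

\subsection{From reversibility to convergence rates}\label{sec:rates}

We measure the quality of a path by its \emph{overlap}
\[
a(z,\tilde z)=\E\big[1\wedge\e^{-\Wd}\big],\qquad x\sim\nu_z.
\]
The mean acceptance probability of the jump lies between $(1\wedge r)a$ and $(1\vee r)a$. For a reversible kernel $P$, let $\cE_P(f)=\langle f,(I-P)f\rangle$ and $\Gap(P)=1\wedge\inf_f\cE_P(f)/\mathrm{Var}(f)$.

\begin{theo}\label{th:gap}
If $a(z,\tilde z)\ge a_*$ for all proposed pairs, then
\[
\frac{a_*}{\kappa}\,\Gap(\bar M)\le\Gap(\mathcal P)\le\Gap(\bar M).
\]
\end{theo}

In particular, $\mathcal P$ is ergodic when $a_*>0$ and the ideal chain has a gap. The lower bound is a decomposition argument in the spirit of \cite{MR}. The upper bound is the usual consequence of Jensen's inequality for noisy acceptance ratios \cite{ADYC}.

It remains to bound the overlap. Let $\delta_j$ be the Hellinger distance (the $L^2$ distance between square roots of densities) between $\mu_{\bar z_j}$ and the image of $\mu_{\bar z_{j-1}}$ under the $j$th leg.

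\begin{theo}\label{th:overlap}
It holds
\[
(1-a)^2\le2\big(1-\E[\e^{-\Wd/2}]\big)\le\kappa\sum_{j=1}^J\delta_j^2.
\]
\end{theo}

The constant in the second inequality is optimal (Section~\ref{sec:gauss}). When $J=1$, Step 2 uses no equilibration kernel, and $\kappa$ may be replaced by $1$ here and in Theorems~\ref{th:cont} and~\ref{th:main}.

\section{The continuous-in-time path algorithm}\label{sec:cont}

\subsection{Construction of the self-escorted path}

Fix smooth vector fields $v_1,\dots,v_k$ on $\R^n$, which we call the dictionary, and define
\[
g_j(z,x)=v_j(x)\cdot\nabla_xV(z,x)-\Div v_j(x),\qquad g=(g_1,\dots,g_k).
\]
One force evaluation gives all the $g_j$. During a leg, the CV moves at constant speed for a time $T/J$, while
\begin{equation}\label{eq:ode}
\dot x=\sum_{j=1}^ky_j\,v_j(x),\qquad \dot y=-g(z(t),x).
\end{equation}
We assume in this section that the flow is globally defined. Reversing time and the sign of $y$ leaves \eqref{eq:ode} invariant, so \eqref{eq:rev} holds. The logarithm of the Jacobian grows at rate $\sum_jy_j\Div v_j$. Hence \eqref{eq:work} is the usual work $\int\dot z\cdot\nabla_zV\,\d t$.

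An empty dictionary gives the symmetric algorithm above. The canonical basis of $\R^n$ gives the Hamiltonian steering of \cite{SCGLS}. The new possibility is to use fields with nonzero divergence.

\subsection{The acceptance result}

Let $z_s=z+s(\tilde z-z)$. For any $C^1$ function $c:[0,1]\to\R^k$, define the \emph{residual}
\begin{equation}\label{eq:res}
e_s=(\tilde z-z)\cdot\nabla_z\bar V(z_s,\cdot)+c(s)\cdot g(z_s,\cdot).
\end{equation}
With $u_s=\sum_jc_j(s)v_j$, one has $\partial_s\nu_{z_s}+\Div(\nu_{z_s}u_s)=-e_s\nu_{z_s}$. The residual is thus the error made by the escort $u_s$ in transporting the conditional measures.

\begin{theo}\label{th:cont}
Suppose that some function $c$ satisfies $\|e_s\|_{L^2(\nu_{z_s})}\le\cR$ and $|c(s)|,|c'(s)|\le\Gamma$ for all $s$. Then
\[
1-a\le\frac{\sqrt\kappa}{2}\left(\frac{\cR}{\sqrt J}+\frac{3\Gamma\sqrt J}{T}\right).
\]
\end{theo}

The algorithm does not use $c$, so the bound holds for the best choice of $c$. The reason is that \eqref{eq:ode} almost preserves the moving measure $\nu_{z_s}\otimes\mathcal N(c(s)/T,I_k)$. Intuitively, if the escort is too slow, the system lags behind, the forces $g_j$ acquire a nonzero mean, and $y$ accelerates.

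\begin{rem}\label{rem:k0}
For $k=0$ no discretization is needed, $\Gamma=0$, and $\cR$ is the largest standard deviation of $(\tilde z-z)\cdot\nabla_zV$ along the path. Thus $J\ge\kappa\cR^2/(4\varepsilon^2)$ equilibration steps ensure $\Gap(\mathcal P)\ge(1-\varepsilon)\kappa^{-1}\Gap(\bar M)$, whatever the free energy barriers. When a change of the CV affects all $n$ coordinates, this $\cR^2$ is typically of order $n$.
\end{rem}

\section{Discrete-in-time path algorithms}\label{sec:disc}

We discretize \eqref{eq:ode} in Section~\ref{sec:leap}, and turn to the earlier algorithms in Section~\ref{sec:barrier}.

\subsection{The self-escorted leapfrog algorithm}\label{sec:leap}

For $\theta\in\R^k$, let $\Theta_\theta$ be the flow at time one of $\sum_j\theta_jv_j$, assumed globally defined. It does not depend on $V$. Fix a step size $\eta>0$ and a multiple $N$ of $J$, and put $z_i=z+\frac iN(\tilde z-z)$. Each leg consists of $N/J$ consecutive steps
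\begin{equation}\label{eq:leap}
w=y-\frac\eta2\,g(z_i,x),\qquad x'=\Theta_{\eta w}(x),\qquad y'=w-\frac\eta2\,g(z_{i+1},x').
\end{equation}
The Jacobian of one step is $\det\nabla\Theta_{\eta w}(x)$. Since $\Theta_{-\theta}=\Theta_\theta^{-1}$, the step from $z_{i+1}$ to $z_i$ sends $(x',-y')$ to $(x,-y)$. So \eqref{eq:rev} holds, and the chain is reversible for every $\eta$. A path costs $N+J$ force evaluations and $J-1$ calls to the equilibration kernels.

For $z,\zeta\in\R^\ell$, $x\in\R^n$ and $\theta\in\R^k$, define
\[
\cV(\tau)=\bar V\big(z+\tau\zeta,\Theta_{\tau\theta}(x)\big)-\log\det\nabla\Theta_{\tau\theta}(x).
\]
Our smoothness assumption is that, for all these arguments,
\begin{equation}\label{eq:H}
|\cV^{(p)}(0)|\le\Lambda\,(|\zeta|+|\theta|)^p,\qquad p=2,3.
\end{equation}
By the flow property, the same bounds then hold at every $\tau$. For extensive energies and a fixed dictionary, one should think of $\Lambda$ as proportional to $n$. No convexity is assumed.

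\begin{theo}\label{th:main}
There is a universal constant $C\ge1$ with the following property. Assume \eqref{eq:H} and $k\ge1$. Suppose that some function $c$ satisfies $\|e_s\|_{L^4(\nu_{z_s})}\le\cR$ and $|c(s)|,|c'(s)|\le\Gamma$ for all $s$, where $\Gamma\ge1\vee|\tilde z-z|$. If $N\eta\ge\Gamma$ and $4k\Lambda\eta^2\le1$, then
\begin{equation}\label{eq:main}
1-a\le C\sqrt\kappa\left[\frac{\cR}{\sqrt J}+k^{3/2}\left(\frac{\Gamma\sqrt J}{N\eta}+\Lambda\eta^2\sqrt J+\frac{N\Lambda\eta^3}{\sqrt J}\right)\right].
\end{equation}
In particular, let $\varepsilon\in(0,1)$ and $\varepsilon_0=\varepsilon/(4C\sqrt\kappa)$. Then $a\ge1-\varepsilon$ whenever
\begin{equation}\label{eq:tuning}
J\ge\frac{\cR^2}{\varepsilon_0^2},\qquad N\ge\frac{k^3\Gamma^{3/2}J^{3/4}}{\varepsilon_0^2}\sqrt\Lambda,\qquad\eta=\frac{k^{3/2}\Gamma\sqrt J}{\varepsilon_0N}.
\end{equation}
If this holds for all proposed pairs, then $\Gap(\mathcal P)\ge(1-\varepsilon)\kappa^{-1}\Gap(\bar M)$.
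\end{theo}

Equilibration is therefore needed only for the part of the transport which the dictionary misses. The rest costs $\sqrt\Lambda$ force evaluations, up to the explicit factors in \eqref{eq:tuning}.

\subsection{Volume-preserving path algorithms}\label{sec:barrier}

Call a path from $z$ to $\tilde z$ \emph{volume-preserving} if it has the following form. One draws auxiliary variables $\omega$ with density $\varpi$, applies a bijection $\Psi:(x,\omega)\mapsto(\tilde x,\tilde\omega)$ which preserves Lebesgue measure, and uses the work
\[
W=V(\tilde z,\tilde x)-\log\varpi(\tilde\omega)-V(z,x)+\log\varpi(\omega).
\]
We measure the amount of randomness by a number $D$ such that
\begin{equation}\label{eq:D}
\int\varpi^{1-\theta}\int\varpi^{1+\theta}\le\e^{2D\theta^2},\qquad|\theta|\le\tfrac12.
\end{equation}

\begin{prop}\label{prop:vp}
The five algorithms compared in \cite{SGLS}, based on the unadjusted and Metropolis-adjusted Langevin kernels (ULA and MALA), are volume-preserving, conditionally on the coin flip when there is one. So is the algorithm of \cite{SCGLS} for a linear CV. With $N$ steps one can take $D=2n(N+2)$, for any schedule, step size and friction. For Hamiltonian steering one can take $D=n$.
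\end{prop}

Hamiltonian flows cannot change the entropy of a measure, an obstruction noted for instance in \cite{chmc}. The next result quantifies it when noise is allowed.

\begin{theo}\label{th:barrier}
Suppose that there are numbers $S_z,S_{\tilde z},\mathsf v,A$ with $|S_{\tilde z}-S_z|\le2\mathsf v$ and
\begin{equation}\label{eq:renyi}
\int\nu_{z'}^{1+\theta}\le A\,\e^{-\theta S_{z'}+\mathsf v\theta^2}\qquad\text{for }z'\in\{z,\tilde z\},\ |\theta|\le\tfrac12.
\end{equation}
Then every volume-preserving path satisfying \eqref{eq:D} has
\[
a\le A\exp\left(-\frac{(S_{\tilde z}-S_z)^2}{16(\mathsf v+D)}\right).
\]
\end{theo}

A log-concave density $\rho$ on $\R^n$ with entropy $S$ satisfies $\log\int\rho^{1+\theta}\le-\theta S+n(\theta-\log(1+\theta))$ for $\theta>-1$ \cite{FMW}. For log-concave conditional measures, \eqref{eq:renyi} thus holds with the entropies, $A=1$ and any $\mathsf v\ge n$. An entropy difference of order $n$ then forces $N$ to be at least of order $n$.

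\section{Examples}\label{sec:examples}

\subsection{Tunnels and funnels}\label{sec:gauss}

First take $\nu_z=\mathcal N(z,1)$ and $k=0$, and let $P_z$ send $x$ to $z+\lambda(x-z)+\sqrt{1-\lambda^2}\,G$ with $G$ standard Gaussian. Then $\Wd$ is Gaussian with variance $\mathsf s^2=(\tilde z-z)^2J^{-2}\sum_{i,j=1}^J\lambda^{|i-j|}$. Its mean is $\mathsf s^2/2$ by Proposition~\ref{prop:rev}, so $\E[\e^{-\Wd/2}]=\e^{-\mathsf s^2/8}$. As $J\to\infty$, both sides of the second inequality of Theorem~\ref{th:overlap} are equivalent to $\kappa(\tilde z-z)^2/(4J)$.

Next let $\nu_z$ be the law of $x_*(z)+\sigma(z)\xi$, where $\xi$ has an arbitrary smooth positive density on $\R^n$. Assume that $x_*/\sqrt n$, $\log\sigma$ and their first two derivatives are bounded along the path, uniformly in $n$. This includes the Gaussian tunnel of \cite{SGLS} and funnel-shaped targets. Take as dictionary the canonical basis and the single extra field $x/\sqrt n$. With primes denoting derivatives in $s$, the residual vanishes for
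\[
c=\big(x_*'-x_*\sigma'/\sigma,\ \sqrt n\,\sigma'/\sigma\big).
\]
Provided the flow is globally defined, Theorem~\ref{th:cont} with $J=1$ gives $1-a=O(\sqrt n/T)$. The algorithm knows neither $x_*$ nor $\sigma$, and no mixing is used.

If $\sigma$ is constant, the extra field is not needed. This is consistent with the good performance of Hamiltonian steering on the tunnel in \cite{SCGLS}. If instead $\sigma(\tilde z)/\sigma(z)$ is a fixed number other than $1$ and $\xi$ is log-concave, the entropies differ by $n\log(\sigma(\tilde z)/\sigma(z))$. By Theorem~\ref{th:barrier}, the overlap of Hamiltonian steering is then exponentially small in $n$, for any number of steps. One extra variable removes this failure.

\subsection{An anharmonic bath}\label{sec:bath}

Let $b(z,\xi)$ and $\varphi(\xi)$ be smooth functions with all derivatives bounded, which vanish for $\xi\in\R$ outside a fixed interval. Let $\pi_z\propto\e^{-\xi^2/2-b(z,\xi)}$, which may have several wells, and let $S_1(z)$ be its entropy. For $\chi\ge0$ and an arbitrary $F_0$, consider
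\begin{equation}\label{eq:bath}
V(z,x)=F_0(z)+\sum_{i=1}^n\Big(\frac{x_i^2}{2}+b(z,x_i)\Big)+\frac\chi2Y_z(x)^2,\qquad Y_z(x)=\frac1{\sqrt n}\sum_{i=1}^n\big(\varphi(x_i)-\pi_z(\varphi)\big).
\end{equation}
For $\chi=0$ the conditional measures are products, the standard benchmark for scaling with dimension \cite{neal01,beskos}. For $\chi>0$ the bath has a mean-field interaction. With $t(\xi)$ the standard Gaussian distribution function, we use the dictionary
\begin{equation}\label{eq:dict}
v_j(x)=\left(\frac{\sin(j\pi t(x_i))}{t'(x_i)}\right)_{1\le i\le n},\qquad j=1,\dots,k,
\end{equation}
which does not depend on $b$, $\varphi$, $\chi$ or $F_0$.

\begin{theo}\label{th:bath}
Fix $\delta>0$ and $\varepsilon\in(0,1)$. Assume that $Q$ proposes jumps of length at most $L$ and that \eqref{eq:lambda} holds, with $L$ and $\lambda$ independent of $n$. The constants $C_1,c_1>0$ below do not depend on $n$ or $F_0$.
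\begin{itemize}
\item[(i)] With $k=\lceil n^{\delta/6}\rceil$, there are parameters $J\le C_1$, $N\le C_1n^{1/2+\delta}$ and $\eta$ for which the self-escorted leapfrog algorithm has $a\ge1-\varepsilon$ for all proposed pairs. Hence $\Gap(\mathcal P)\ge(1-\varepsilon)\kappa^{-1}\Gap(\bar M)$. If $\chi=0$ and $n$ is large, one can take $J=1$.
\item[(ii)] Fix $z,\tilde z$ with $S_1(z)\ne S_1(\tilde z)$. Every algorithm of Proposition~\ref{prop:vp} with $N\ge1$ steps has $a(z,\tilde z)\le C_1\e^{-c_1n/N}$. Hamiltonian steering has $a(z,\tilde z)\le C_1\e^{-c_1n}$.
\end{itemize}
\end{theo}

At the budget which makes the new overlap close to one, the earlier algorithms thus have an overlap of order at most $\exp(-c\,n^{1/2-\delta})$ for some $c>0$. The assumption on $\lambda$ is met, for instance, by the independence sampler with proposal $\pi_z^{\otimes n}$, and (ii) still holds if the symmetric algorithm of \cite{SGLS} uses that kernel. A special-purpose method given the function $b$ could of course solve this model directly. The path \eqref{eq:leap} uses only forces and energies.

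\section{Conclusion and perspectives}

Self-escorted paths keep the exact reversibility of Jarzynski--Crooks samplers and come with a bound on the spectral gap. When a small dictionary nearly transports the conditional measures, the cost of a jump drops from order $n$ to almost $\sqrt n$, a gain which no tuning of the Langevin or Hamiltonian paths can match if the entropy changes extensively.

The gain depends on the dictionary. It should not be expected for all targets, since computing the normalizing constant of a well-conditioned log-concave density needs $n^{1-o(1)}$ evaluations in the worst case \cite{GLL}. Our cost counts force evaluations and treats the flows $\Theta_\theta$ as exact. Reversibility survives if they are replaced by any diffeomorphisms with $\Theta_{-\theta}=\Theta_\theta^{-1}$ and computable Jacobian, but we have not analysed the resulting error. We have also not run numerical experiments. Nonlinear CVs, and dictionaries of local fields for lattice and molecular systems, are natural next steps.

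\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:rev}}

Let $K^{z,\tilde z}(x,\d\tilde x,\d w)$ be the law of $(\tilde x,\Wd)$ when Step 2 starts from $x$. We claim the Crooks identity
\begin{equation}\label{eq:crooks}
\e^{-w}\,\nu_z(\d x)\,K^{z,\tilde z}(x,\d\tilde x,\d w)=\nu_{\tilde z}(\d\tilde x)\,K^{\tilde z,z}(\tilde x,\d x,-\d w).
\end{equation}
For a single leg $\Phi$ from $z$ to $z'$, with dissipated work $w$, the definition \eqref{eq:work} reads
\begin{equation}\label{eq:legw}
\e^{-w}\mu_z(x,y)=\mu_{z'}(\Phi(x,y))\,|\det\nabla\Phi(x,y)|.
\end{equation}
Under this measure, $\iota(\Phi(x,y))$ has law $\mu_{z'}$. By \eqref{eq:rev}, the backward leg sends this point to $(x,-y)$, with the opposite work. This is \eqref{eq:crooks} for one leg. For an equilibration step, \eqref{eq:crooks} is detailed balance, with $w=0$. Applying these identities in succession proves the claim. Comparing total masses gives $\E[\e^{-\Wd}]=1$.

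Let $q(z,\tilde z)=\e^{-F(z)}Q(z,\tilde z)$. At stationarity, accepted moves are distributed as
\[
\big[q(z,\tilde z)\wedge q(\tilde z,z)\e^{-w}\big]\,\nu_z(\d x)\,K^{z,\tilde z}(x,\d\tilde x,\d w)\,\d z\,\d\tilde z.
\]
By \eqref{eq:crooks}, this measure is unchanged when the two states are exchanged and $w$ is replaced by $-w$. Rejected moves lie on the diagonal. So $M$ is self-adjoint on $L^2(\nu)$, and so is $EME$. \qed

\subsection{Proof of Theorem~\ref{th:gap}}

We have $(1\wedge r)(1\wedge\e^{-\Wd})\le1\wedge r\e^{-\Wd}$, and $\E[1\wedge r\e^{-\Wd}]\le1\wedge r$ by Jensen's inequality. Therefore every function $f_0$ of $z$ alone satisfies
\begin{equation}\label{eq:dir}
a_*\cE_{\bar M}(f_0)\le\cE_M(f_0)\le\cE_{\bar M}(f_0).
\end{equation}
Since $Ef_0=f_0$, we have $\cE_{\mathcal P}(f_0)=\cE_M(f_0)$, which gives the upper bound.

For the lower bound we may assume $\lambda>0$, as the case $\lambda=0$ follows by a limit. Write a centered $f\in L^2(\nu)$ as $f_0+f_1$, with $f_0(z)=\nu_z(f(z,\cdot))$. Let $h=Ef_1$. Then $h$ is orthogonal to $f_0$, $\|h\|\le\lambda\|f_1\|$, and
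\[
\cE_{\mathcal P}(f)=\|f\|^2-\|Ef\|^2+\cE_M(Ef)=\|f_1\|^2-\|h\|^2+\cE_M(f_0+h).
\]
For $\vartheta\in(0,1)$, the Cauchy--Schwarz inequality gives $\cE_M(f_0+h)\ge(1-\vartheta)\cE_M(f_0)-(\vartheta^{-1}-1)\cE_M(h)$. Moreover $\cE_M(h)\le2\|h\|^2$. Take $\vartheta=2\lambda/(1+\lambda)$, so that $1-\vartheta=1/\kappa$ and $2/\vartheta-1=1/\lambda$. Then
\[
\cE_{\mathcal P}(f)\ge\kappa^{-1}\cE_M(f_0)+(1-\lambda)\|f_1\|^2\ge\kappa^{-1}a_*\Gap(\bar M)\,\|f\|^2,
\]
by \eqref{eq:dir} and $a_*\Gap(\bar M)\le1$. \qed

\subsection{Proof of Theorem~\ref{th:overlap}}

Let $X=\e^{-\Wd}$ and $\mathcal B=\E\sqrt X$. Since $\E X=1$, the Cauchy--Schwarz inequality gives
\[
1-a=\tfrac12\,\E\big[|1-\sqrt X|(1+\sqrt X)\big]\le\sqrt{1-\mathcal B^2}\le\sqrt{2(1-\mathcal B)}.
\]
From now on, $\|\cdot\|$ is the norm of $L^2(\R^n\times\R^k)$ with Lebesgue measure. To a diffeomorphism $\Phi$ we associate the unitary operator $U$ defined by $(Uf)\circ\Phi=f\,|\det\nabla\Phi|^{-1/2}$. Let $U_j$ be the operator of the $j$th leg, $\psi_j=\sqrt{\mu_{\bar z_j}}$ and $d_j=\psi_j-U_j\psi_{j-1}$. Then $\delta_j=\|d_j\|$.

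Let $\mathsf P_j$ be the kernel which applies $P_{\bar z_j}$ to $x$ and redraws $y$, and set $A_jf=\psi_j\mathsf P_j(f/\psi_j)$. This is a self-adjoint contraction with $A_j\psi_j=\psi_j$, and its norm on $\psi_j^\perp$ is at most $\lambda$.

Weight the law of $(x,y)$ by the exponential of minus half the dissipated work accumulated so far. If the weighted density is $\psi_{j-1}f$ before the $j$th leg, then it is $\psi_jU_jf$ after it, by \eqref{eq:legw}. By reversibility, it is $\psi_jA_jU_jf$ after applying $\mathsf P_j$. A final application of $\mathsf P_J$ does not change the total mass. Hence
\[
\mathcal B=\langle\psi_J,f_J\rangle,\qquad f_0=\psi_0,\qquad f_j=A_jU_jf_{j-1}.
\]
Write $f_j=b_j\psi_j+h_j$ with $h_j\perp\psi_j$. Then $b_0=1$, $h_0=0$ and $|b_j|\le1$. Using $U_j\psi_{j-1}=\psi_j-d_j$ and $\langle\psi_j,U_j\psi_{j-1}\rangle=1-\delta_j^2/2$, we get
\[
b_j=b_{j-1}\big(1-\tfrac12\delta_j^2\big)+\langle d_j,U_jh_{j-1}\rangle,\qquad\|h_j\|\le\lambda\big(\|h_{j-1}\|+\delta_j\big).
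\]
Thus $\|h_{j-1}\|\le\sum_{i<j}\lambda^{j-i}\delta_i$. Summing the increments $b_{j-1}-b_j$ gives
\[
1-\mathcal B\le\frac12\sum_{i,j=1}^J\lambda^{|i-j|}\delta_i\delta_j\le\frac\kappa2\sum_{j=1}^J\delta_j^2. \qquad\qed
\]

\subsection{Proof of Theorem~\ref{th:cont}}

As in \cite{GTC}, we compare the dynamics with a reference which stays at conditional equilibrium. Let $s=t/T$, $m_t=c(s)/T$ and $\phi_t(x,y)=\sqrt{\nu_{z_s}(x)\gamma(y-m_t)}$. Let $\Phi_t$ be the flow from the start of a given leg, with unitary operator $U_t$. Along a trajectory,
\begin{align*}
\frac{\d}{\d t}\Big[\bar V+\tfrac12|y-m_t|^2-\log\det\nabla\Phi_t\Big]
&=\frac{\tilde z-z}{T}\cdot\nabla_z\bar V+y\cdot g-(y-m_t)\cdot(g+\dot m_t)\\
&=\frac{e_s}{T}-(y-m_t)\cdot\dot m_t=:r_t.
\end{align*}
Therefore $\partial_t(U_t^*\phi_t)=-\frac12U_t^*(r_t\phi_t)$ pointwise, and $\|r_t\phi_t\|\le\cR/T+\Gamma/T^2$. By Minkowski's inequality, $U_t^*\phi_t$ moves by at most $\cR/(2J)+\Gamma/(2T)$ during the leg. At each end of the leg,
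\begin{equation}\label{eq:shift}
\big\|\phi_t-\sqrt{\mu_{z_s}}\big\|^2=2\big(1-\e^{-|m_t|^2/8}\big)\le\tfrac14|m_t|^2.
\end{equation}
Hence $\delta_j\le\cR/(2J)+3\Gamma/(2T)$, and Theorem~\ref{th:overlap} concludes. \qed

\subsection{Proof of Theorem~\ref{th:main}}

Here $C$ denotes universal constants. Write $g^i=g(z_i,\cdot)$ and $e^i=e_{i/N}$, and define
\[
m_i=\frac{c(i/N)}{N\eta},\qquad\rho_i(x,y)=\nu_{z_i}(x)\gamma(y-m_i),\qquad G_i=\frac{\eta^2}{8}|g^i|^2.
\]
Then $|m_i|\le\Gamma/(N\eta)\le1$ and $|m_{i+1}-m_i|\le\Gamma/(N^2\eta)$. The term $G_i$ plays the role of the correction in the modified energy of the Verlet scheme \cite{HLW}. We write $\|\cdot\|_p$ for the norm of $L^p(\rho_i)$.

\paragraph{Moment bounds.}
A change of variables gives $\int\e^{-\cV(1)}\,\d x=1$. By \eqref{eq:H}, $\cV(1)\le\cV(0)+\cV'(0)+\frac\Lambda2(|\zeta|+|\theta|)^2$, where $\cV'(0)=\zeta\cdot\nabla_z\bar V+\theta\cdot g$. Hence, at any CV value,
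\begin{equation}\label{eq:subg}
\E_{\nu_z}\big[\e^{-\zeta\cdot\nabla_z\bar V-\theta\cdot g}\big]\le\e^{\Lambda(|\zeta|+|\theta|)^2/2}.
\end{equation}
Take $\zeta=0$ and average over $\theta\sim\mathcal N(0,I_k/(2k\Lambda))$. This gives
\[
\E_{\nu_z}\big[\e^{|g|^2/(4k\Lambda)}\big]\le\big(1-\tfrac1{2k}\big)^{-k/2}\le\sqrt2.
\]
Next take $(\zeta,\theta)=\pm\frac2N(\tilde z-z,c(i/N))$, for which $|\zeta|+|\theta|\le4\eta$. This gives $\E_{\nu_{z_i}}[\e^{2|e^i|/N}]\le2\e^{8\Lambda\eta^2}\le C$. Since $4k\Lambda\eta^2\le1$, the function $\Xi_i=\e^{G_i+|e^i|/(2N)}$ satisfies $\|\Xi_i\|_2\le C$ by the Cauchy--Schwarz inequality. Altogether,
\begin{equation}\label{eq:mom}
\|\Xi_i\|_2\le C,\qquad\|G_i\|_4\le Ck\Lambda\eta^2,\qquad\big\|1+|y\pm\tfrac\eta2g^i|\big\|_{12}\le C\sqrt k.
\end{equation}

\paragraph{One step.}
Consider the step \eqref{eq:leap}. Functions with index $i$ are evaluated at $(x,y)$, and those with index $i+1$ at $(x',y')$. Take $\cV$ based at $(z_i,x)$, with $\zeta=(\tilde z-z)/N$ and $\theta=\eta w$. By \eqref{eq:res},
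\[
\cV'(0)=\frac{e^i}{N}+\eta(w-m_i)\cdot g^i,\qquad\cV'(1)=\frac{e^{i+1}}{N}+\eta(w-m_{i+1})\cdot g^{i+1}.
\]
The trapezoidal rule, \eqref{eq:H} and $|\zeta|\le\eta$ give
\[
\cV(1)-\cV(0)=\tfrac12\big(\cV'(0)+\cV'(1)\big)+R_i,\qquad|R_i|\le\tfrac1{12}\Lambda\eta^3(1+|w|)^3.
\]
Since $y=w+\frac\eta2g^i$ and $y'=w-\frac\eta2g^{i+1}$,
\begin{align*}
\tfrac12|y'-m_{i+1}|^2-\tfrac12|y-m_i|^2={}&\tfrac12|w-m_{i+1}|^2-\tfrac12|w-m_i|^2+G_{i+1}-G_i\\
&-\tfrac\eta2(w-m_i)\cdot g^i-\tfrac\eta2(w-m_{i+1})\cdot g^{i+1}.
\end{align*}
When we add the last two identities, the terms linear in $g$ cancel. With $\rho_i^\pm=\rho_i\,\e^{G_i\mp e^i/(2N)}$, the result is
\begin{equation}\label{eq:step}
\log\frac{\rho_i^+(x,y)}{\rho_{i+1}^-(x',y')\det\nabla\Theta_{\eta w}(x)}=R_i+\tfrac12|w-m_{i+1}|^2-\tfrac12|w-m_i|^2=:\Delta_i.
\end{equation}
In particular $|\Delta_i|\le\beta(1+|w|)^3$, where $\beta=\Lambda\eta^3+\Gamma/(N^2\eta)$.

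\paragraph{Summing the errors.}
Let $\phi_i=\sqrt{\rho_i}$ and $\phi_i^\pm=\sqrt{\rho_i^\pm}$, and let $U$ be the unitary operator of the step. For $p,q>0$ one has $(\sqrt p-\sqrt q)^2\le\frac14(p+q)\log^2(p/q)$. Apply this to \eqref{eq:step}. In the first term write $w=y-\frac\eta2g^i$. In the second, change variables and write $w=y'+\frac\eta2g^{i+1}$. Since $\rho_i^\pm\le\rho_i\Xi_i$, the bounds \eqref{eq:mom} yield
\[
\|U\phi_i^+-\phi_{i+1}^-\|\le Ck^{3/2}\beta.
\]
The mean value theorem, \eqref{eq:mom} and \eqref{eq:shift} also give
\begin{gather*}
\|\phi_i^+-\phi_i^-\|\le\frac1{2N}\|e^i\|_4\|\Xi_i\|_2^{1/2}\le\frac{C\cR}{N},\\
\|\phi_i^\pm-\phi_i\|\le C\Big(k\Lambda\eta^2+\frac\cR N\Big),\qquad\big\|\phi_i-\sqrt{\mu_{z_i}}\big\|\le\frac{\Gamma}{2N\eta}.
\end{gather*}
Along a leg we use the first two of these four bounds at most $N/J$ times each, and the last two once at each end. The triangle inequality and unitarity give
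\[
\delta_j\le C\left[\frac\cR J+k^{3/2}\left(\frac{\Gamma}{N\eta}+\Lambda\eta^2+\frac{N\Lambda\eta^3}{J}\right)\right].
\]
Theorem~\ref{th:overlap} now gives \eqref{eq:main}.

Finally, \eqref{eq:tuning} implies $N\eta\ge\Gamma$ and $\Lambda\eta^2\le\varepsilon_0^2/(k^3\Gamma\sqrt J)$. As $\varepsilon_0\le1/4$, both conditions of the theorem hold, and each of the four terms in the bracket of \eqref{eq:main} is at most $\varepsilon_0$. The bound on the gap follows from Theorem~\ref{th:gap}. \qed

\subsection{Proof of Proposition~\ref{prop:vp}}

We write each step as a volume-preserving bijection acting on the state and on fresh auxiliary variables.

\emph{ULA.} The step is $x'=x+\mathsf b(x)+\sqrt{2h}\,G$. Define $G'$ by $x=x'+\mathsf b'(x')+\sqrt{2h}\,G'$, where $\mathsf b'$ is the drift of the backward kernel. The maps $(x,G)\mapsto(x,x')$ and $(x,x')\mapsto(x',G')$ are bijections with reciprocal constant Jacobians. The ratio of the backward to the forward transition density is $\e^{(|G|^2-|G'|^2)/2}$. So the acceptance ratio has the required form.

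\emph{MALA.} With $\mathsf b'=\mathsf b$, the previous map is an involution. Let $\Delta$ be the change of $V+|G|^2/2$ under it, and let $\mathsf e$ be a standard exponential variable. Map $(x,G,\mathsf e)$ to $(x',G',\mathsf e-\Delta)$ if $\mathsf e\ge\Delta$, and to itself otherwise. This is a volume-preserving involution which realizes the Metropolis test and conserves $V+|G|^2/2+\mathsf e$. The total change of the extended energy is then the sum of the changes of $V$ at the CV updates, which is the work used in \cite{SGLS}.

\emph{Langevin and Hamiltonian steering.} A Verlet step is a composition of shears. A thermostat step $p\mapsto\alpha p+\sqrt{1-\alpha^2}\,G$, for the normalized momentum $p$, extends to a rotation of $(p,G)$, which conserves $|p|^2+|G|^2$. The kinetic energy of the CV is the same at both ends of the path. The total change of the extended energy is thus the sum of the energy changes in the Verlet steps, which is the work used in \cite{SCGLS}.

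For one standard Gaussian or exponential variable, the left side of \eqref{eq:D} equals $(1-\theta^2)^{-1/2}$ or $(1-\theta^2)^{-1}$. Both are at most $\e^{2\theta^2}$. So $D$ can be taken as the number of auxiliary variables. Each step uses at most $2n$ of them, and the initial momentum uses $n$. Hamiltonian steering uses only the initial momentum. \qed

\subsection{Proof of Theorem~\ref{th:barrier}}

Let $\rho=\nu_z\otimes\varpi$ and $\tilde\rho=\nu_{\tilde z}\otimes\varpi$. Then $\e^{-\Wd}=(\tilde\rho\circ\Psi)/\rho$. For $|\theta|\le1/2$, the Cauchy--Schwarz inequality and volume preservation give
\[
a=\int\rho\wedge(\tilde\rho\circ\Psi)\le\int\rho^{(1-\theta)/2}(\tilde\rho\circ\Psi)^{(1+\theta)/2}\le\left(\int\rho^{1-\theta}\int\tilde\rho^{1+\theta}\right)^{1/2}.
\]
By \eqref{eq:D} and \eqref{eq:renyi}, this is at most $A\exp\big(-\frac\theta2(S_{\tilde z}-S_z)+(\mathsf v+D)\theta^2\big)$. Take $\theta=(S_{\tilde z}-S_z)/(4(\mathsf v+D))$, which lies in $[-\frac12,\frac12]$. \qed

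\subsection{Proof of Theorem~\ref{th:bath}}

Constants in this proof do not depend on $n$ or $k$. We use the variables $t_i=t(x_i)\in(0,1)$. This changes $\cV$ by a term independent of $\tau$, and leaves $g$ and $e_s$ unchanged. In these variables, $\pi_z$ has a density $p_z$ which is bounded above and below, has bounded derivatives in $(z,t)$, and is constant in $t$ near $0$ and $1$. The function $\varphi$ is smooth in $t$. The dictionary acts on each $t_i$ through $f_\theta(t)=\sum_j\theta_j\sin(j\pi t)$, whose flow is globally defined on $(0,1)$. The conditional density is
\[
\frac{\e^{-\chi Y_z^2/2}}{Z_n(z)}\prod_{i=1}^np_z(t_i),\qquad Z_n(z)=\E_{\pi_z^{\otimes n}}\big[\e^{-\chi Y_z^2/2}\big].
\]
By Jensen's inequality, $Z_n$ is bounded below, so
\begin{equation}\label{eq:dom}
\nu_z\le C\,\pi_z^{\otimes n}.
\end{equation}
Write each $t_i$ as the quantile function of $p_z$ applied to a uniform variable. Then $Y_z$ and its derivatives in $z$ are normalized sums of independent, bounded, centered variables, so all their moments are bounded. Hence $\log Z_n$ has bounded derivatives of every order.

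\paragraph{Smoothness.}
Let $\mathscr D=\zeta\cdot\nabla_z+\sum_if_\theta(t_i)\partial_{t_i}$. Then $\cV^{(p)}(0)=\mathscr D^{p-1}\cV'(0)$, with
\[
\cV'(0)=-\sum_{i=1}^n\Big(\zeta\cdot\nabla_z\log p_z+\frac{(p_zf_\theta)'}{p_z}\Big)(t_i)+\mathscr D\Big(\frac\chi2Y_z^2+\log Z_n\Big).
\]
Here $Y_z^2$ is $n$ times the square of an average of smooth one-site functions, and $|f_\theta^{(r)}|\le(\pi k)^r\sqrt k\,|\theta|$. Each term of $\cV^{(p)}(0)$ contains at most $p$ factors $f_\theta$ and at most $p$ derivatives in $t$. So \eqref{eq:H} holds with $\Lambda=Ck^5n$.

\paragraph{Residual.}
Write $p_s=p_{z_s}$ and let
\[
u_s(t)=-\frac1{p_s(t)}\int_0^t\partial_sp_s(t')\,\d t',\qquad\text{so that}\qquad\partial_sp_s+(p_su_s)'=0.
\]
The function $u_s$ is proportional to $t$ near $0$ and to $1-t$ near $1$. Its odd $2$-periodic extension is therefore smooth. Its sine coefficients satisfy $|c_j(s)|+|c_j'(s)|\le C_rj^{-r}$ for every $r$, uniformly for $|\tilde z-z|\le L$. Take $c=(c_1,\dots,c_k)$ and $u_s^k=f_{c(s)}$. Then $\Gamma\le C$, and $\|u_s-u_s^k\|_{C^1}\le C_rk^{-r}$ for every $r$. With $k=\lceil n^{\delta/6}\rceil$ and $r$ large, this error is at most $Cn^{-2}$. The residual is
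\[
e_s=\sum_{i=1}^n\frac{\big(p_s(u_s-u_s^k)\big)'}{p_s}(t_i)+\chi\,Y_{z_s}\frac1{\sqrt n}\sum_{i=1}^nh_s(t_i)+\partial_s\log Z_n(z_s),\qquad h_s=u_s^k\varphi'-\partial_s\!\int\varphi\,p_s.
\]
The first sum is at most $C/n$ in absolute value. For $\chi=0$ the other terms vanish, so $\cR\le C/n$. For $\chi>0$, integration by parts shows that the bounded function $h_s$ has mean $\int(u_s^k-u_s)\varphi'p_s=O(n^{-2})$. Both normalized sums then have bounded moments under the product measure, and hence under $\nu_{z_s}$ by \eqref{eq:dom}. Thus $\cR\le C$.

Now \eqref{eq:tuning} can be met with $J\le C$ and $N\le Ck^3\sqrt{k^5n}\le Cn^{1/2+\delta}$, using the same parameters for all pairs. For $\chi=0$ and large $n$, it can be met with $J=1$. This proves (i).

\paragraph{Lower bound.}
We return to the variables $x_i$. The function $\theta\mapsto\log\int\pi_z^{1+\theta}$ vanishes at $0$, has derivative $-S_1(z)$ there, and has a bounded second derivative on $[-\frac12,\frac12]$. By \eqref{eq:dom}, the bound \eqref{eq:renyi} holds with $S_z=nS_1(z)$, $A=C$ and $\mathsf v=Cn$. Theorem~\ref{th:barrier} and Proposition~\ref{prop:vp} give (ii).

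Finally, consider the independence sampler with proposal $\pi_z^{\otimes n}$. By \eqref{eq:dom}, its kernel is bounded below by $\nu_z/C$, so \eqref{eq:lambda} holds with $\lambda=1-1/C$. One of its steps is the MALA construction in the proof of Proposition~\ref{prop:vp}, with the involution which swaps $x$ and a draw from $\pi_z^{\otimes n}$. The bound on $\log\int\pi_z^{1+\theta}$ is uniform in $z$, so each step adds at most $Cn$ to $D$ in \eqref{eq:D}. Hence (ii) also holds for the symmetric algorithm with this kernel. \qed

\end{document}
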